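\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bG}{\overline{\Gamma}}
\DeclareMathOperator{\Av}{Av}
\DeclarePairedDelimiter{\ip}{\langle}{\rangle}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{thmalpha}{Theorem}
\renewcommand{\thethmalpha}{\Alph{thmalpha}}
\newtheorem{coralpha}[thmalpha]{Corollary}
\theoremstyle{definition}
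\newtheorem{ex}[thm]{Example}

\begin{document}

\title{Peterson--Thom phenomena for hyperbolic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every diffuse abelian subalgebra $A$ of the von Neumann algebra of a hyperbolic group determines a canonical state on the boundary crossed product, in the way that an infinite cyclic subgroup determines a pair of boundary points. The centralizer of this state is amenable, and it does not change when $A$ is replaced by a diffuse abelian algebra commuting with $A$. For every hyperbolic group, this proves the Peterson--Thom conjecture for subalgebras with diffuse center. We also prove the conjecture for arbitrary amenable subalgebras whose intersection is linked by commutation to an undistorted unitary. No matrix models are used. In contrast, the amalgamated version of the conjecture fails for an operator-valued semicircular system over an abelian algebra.
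\end{abstract}

\maketitle

\section*{Introduction}

A tracial von Neumann algebra has the \emph{Peterson--Thom property} if each diffuse amenable subalgebra lies in only one maximal amenable subalgebra. Equivalently, two amenable subalgebras with diffuse intersection always generate an amenable algebra. Peterson and Thom \cite{PT} conjectured this for the free group factors. Hayes \cite{Hayes} reduced their conjecture to a strong convergence statement for random matrices, which was established in \cite{BelCap,BorCol}. With this application among their motivations, Jekel, Lee, Nelson and Pi \cite{JLNP} developed strong convergence to operator-valued semicircular systems. Their work invites the question of how far beyond the free group factors the structural conclusion extends.

A central test is the conjecture that $L\Gamma$ has the Peterson--Thom property for every hyperbolic group $\Gamma$ \cite[Conjecture 5.7]{ACFI}. These algebras are solid \cite{Ozawa} and strongly solid \cite{CS}. The closest result to the conjecture is due to Ariza Mej\'ia, Chifan, Fern\'andez Quero and Ioana \cite{ACFI}, who strengthened a theorem of Boutonnet and Carderi \cite{BouCar2} by settling the case where one of the two subalgebras comes from an amenable subgroup. Hayes's argument needs a large supply of matrix models, and a general hyperbolic group does not provide one. For instance, factors with property (T) are strongly $1$-bounded \cite{HJKT}.

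We work instead with the Gromov compactification $\bG=\Gamma\cup\partial\Gamma$. An element of infinite order in $\Gamma$ has two fixed points in $\partial\Gamma$, commuting elements have the same pair, and the stabilizer of the pair is amenable. Our first result is that this picture holds for \emph{every} diffuse abelian subalgebra of $L\Gamma$. We call two diffuse abelian subalgebras \emph{linked} if they are the ends of a finite chain of diffuse abelian subalgebras in which consecutive members commute. We view $L\Gamma$ inside $\ell^2\Gamma$, on which $C(\bG)$ acts by multiplication and $\Gamma$ by left translation.

\begin{thmalpha}[The limit state; see \S\ref{subsec: proof A}]\label{thm: A}
Let $\Gamma$ be an infinite hyperbolic group and $A\subseteq L\Gamma$ a diffuse abelian subalgebra. There is a state $\varphi_A$ on $C(\partial\Gamma)\rtimes\Gamma$ such that, for every sequence of unitaries $u_n\in A$ tending weakly to $0$,
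\[
\lim_{n\to\infty}\tfrac12\bigl(\ip{fg\,u_n,u_n}+\ip{fg\,u_n^*,u_n^*}\bigr)=\varphi_A(fg),\qquad f\in C(\bG),\ g\in\Gamma .
\]
The centralizer $\cE(A)$ of $\varphi_A$ in $L\Gamma$ is amenable and contains the normalizer of $A$. If $A_1$ and $A_2$ are linked, then $\varphi_{A_1}=\varphi_{A_2}$, and so $\cE(A_1)=\cE(A_2)$.
\end{thmalpha}

\begin{coralpha}[See \S\ref{subsec: proof A}]\label{cor: B}
Let $\Gamma$ be a hyperbolic group and let $Q_1,\dots,Q_k\subseteq L\Gamma$ be diffuse subalgebras, $k\geq2$. Then $Q_1\vee\dots\vee Q_k$ is amenable in each of the following cases:
\begin{enumerate}
\item each $Q_i$ has diffuse center, and each $Q_i\cap Q_{i+1}$ is diffuse;
\item each $Q_i$ commutes with $Q_{i+1}$.
\end{enumerate}
\end{coralpha}

Part (1) proves the conjecture for all pairs of subalgebras that have no $\mathrm{II}_1$ factor as a direct summand. Part (2) follows from solidity when $k\leq3$. To our knowledge, longer chains had been handled only through free entropy, as in the case of free group factors \cite{Hayes,HJK}.

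Our second result allows arbitrary amenable subalgebras, under a hypothesis on the intersection. Let $P_r$ be the projection of $\ell^2\Gamma$ onto the ball of radius $r$. We say that a unitary $u\in L\Gamma$ is \emph{undistorted} if its spectral measure is absolutely continuous and
\begin{equation}\label{eq: undistorted}
\lim_{C\to\infty}\ \limsup_{|j|\to\infty}\ \norm{(1-P_{C|j|})u^j}_2=0 .
\end{equation}
Examples include the group elements of infinite order, and $e^{ih}$ for every self-adjoint $h\in\C\Gamma$ with absolutely continuous spectral measure (see \S\ref{subsec: examples}).

\begin{thmalpha}[Amenable absorption; see \S\ref{sec: absorption}]\label{thm: C}
Let $\Gamma$ be a hyperbolic group and let $A\subseteq L\Gamma$ be a diffuse abelian subalgebra that is linked to $W^*(u)$ for some undistorted unitary $u$. Then every amenable subalgebra of $L\Gamma$ containing $A$ is contained in $\cE(A)$. Thus $A$ has a unique maximal amenable extension.
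\end{thmalpha}

When $u$ is a group element, this is the theorem of \cite{ACFI} for hyperbolic groups (Example \ref{ex: subgroup}). Our last result returns to the setting of \cite{JLNP}. It shows that there is no general Peterson--Thom theorem with amalgamation, even over an abelian base.

\begin{thmalpha}[See \S\ref{subsec: semicircular}]\label{thm: D}
There is a tracial von Neumann algebra $N$, generated by an abelian subalgebra $B$ and a $B$-valued semicircular pair, with amenable subalgebras $Q_1,Q_2$ such that $Q_1\vee Q_2$ is not amenable, although $Q_1\cap Q_2$ contains a Haar unitary $u$ with $\norm{E_B(xu^ny)}_2\to0$ for all $x,y\in N$.
\end{thmalpha}

The main step is a noncommutative version of the convergence property of the action on $\partial\Gamma$ \cite{Tukia}. Classically, if $g_n\to\infty$ and every $g_n$ preserves a probability measure on $\partial\Gamma$, then $\lim g_n$ and $\lim g_n^{-1}$ cannot both lie in a null set. In \S\ref{sec: convergence} we prove this with unitaries of $L\Gamma$ in place of group elements, and projections in the bidual of the crossed product in place of sets. In \S\ref{sec: limit state} we deduce that a maximal abelian subalgebra has at most two ``ends'', which the state $\varphi_A$ weights equally. Theorem \ref{thm: C} then comes from a counting argument: a geodesic ray grows linearly, so it has no room for the products of the powers of $u$ with a large matrix algebra.

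Several ideas are borrowed. The commuting left and right boundary actions come from \cite{Ozawa}, and the use of central states on a boundary crossed product to study amenable subalgebras comes from \cite{BouCar1}. The two ends are analogous to the ``duplicity'' of boundary realizations of free group representations, studied by Kuhn and Steger and in \cite{HKS}. Lemma \ref{lem: transience} is a discrete form of a construction in the potential theory of quantum Markov semigroups \cite{FR}. Linking is the relation of sequential commutation of \cite{KEP}, taken in $L\Gamma$ itself rather than in an ultrapower.

We do not prove the full conjecture. The case left open is that of amenable subalgebras with a $\mathrm{II}_1$ factor summand whose intersection is not linked to any undistorted unitary. We do not know whether Theorem \ref{thm: C} holds for every diffuse abelian $A$, which would settle this case. We also do not know whether Corollary \ref{cor: B}(2) has an analogue for chains passing through the ultrapower.

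\tableofcontents

\section{Preliminaries}\label{sec: prelim}

Throughout, $\Gamma$ is an infinite hyperbolic group, $M=L\Gamma$ has trace $\tau$, and $H=\ell^2\Gamma=L^2(M)$ has conjugation $J\xi=\xi^*$. Subalgebras are unital von Neumann subalgebras unless we say otherwise. Inner products are linear in the first variable.

\subsection{Hyperbolic groups}

Fix a finite symmetric generating set $\Sigma\not\ni1$, with word length $|\cdot|$, balls $\Gamma_r$, and Gromov product $(x|y)=\frac12(|x|+|y|-|x^{-1}y|)$. We use the following standard facts.

\begin{itemize}
\item[(H1)] For some $\alpha>0$, the topology of $\bG$ comes from a metric that is $O(e^{-\alpha(x|y)})$ on $\Gamma\times\Gamma$ \cite[Chapter 11]{CDP}. Let $\cF$ be the set of $f\in C(\bG)$ with $|f(x)-f(y)|=O(e^{-\alpha(x|y)})$ on $\Gamma\times\Gamma$. It is a dense $\Gamma$-invariant $*$-subalgebra containing the Lipschitz functions.
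\item[(H2)] If $F_1,F_2\subseteq\bG$ are closed and disjoint, there is $D\in\N$ such that every geodesic from $F_1\cap\Gamma$ to $F_2\cap\Gamma$ meets $\Gamma_D$. If $x_n,y_n\in\Gamma$ converge to the same boundary point, then $(x_n|y_n)\to\infty$.
\item[(H3)] The action on $\partial\Gamma$ is amenable, so the full and reduced crossed products agree, and $\cO:=C(\partial\Gamma)\rtimes\Gamma$ is nuclear. On $H$, every $f\in C(\bG)$ commutes with right translations modulo compact operators \cite[\S5.3]{BO}.
\item[(H4)] Order $\Sigma$, and let $\bar g$ be the lexicographically first geodesic word for $g$. Call these words \emph{normal}. Subwords of normal words are normal. The normal words form a regular language \cite[\S\S2.5, 3.4]{ECHLPT}. Equivalently, there are only finitely many distinct sets
\[
Y(g)=\{h\in\Gamma:\text{ the concatenation }\bar g\bar h\text{ is normal}\},\qquad g\in\Gamma.
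\]
\end{itemize}

A \emph{separated pair} consists of $f_1,f_2\in\cF$ with values in $[0,1]$ and disjoint supports, which we denote by $F_1,F_2$. By (H1), given two disjoint closed subsets of $\bG$, there is a separated pair with $f_1=1$ on the first and $f_2=1$ on the second.

\begin{lem}\label{lem: sphere}
For each separated pair there is $\kappa$ such that, for every vector $\xi$ in a representation of $\cO$ and every $r$,
\[
\sum_{k\in F_2\cap\Gamma,\ |k|=r}\norm{f_1k\xi}^2\leq\kappa\norm{\xi}^2 .
\]
\end{lem}

\begin{proof}
The element $k^{-1}f_1^2k$ is the function $y\mapsto f_1(ky)^2$. So it suffices to bound, for $y\in\Gamma$, the number of $k\in F_2$ with $|k|=r$ and $ky\in F_1$. Fix a geodesic $\gamma$ from $1$ to $y$. For such $k$, the geodesic $k\gamma$ meets $\Gamma_D$ by (H2). Hence $k^{-1}$ is within distance $D$ of a vertex of $\gamma$ whose length lies in $[r-D,r+D]$. We may take $\kappa=(2D+1)|\Gamma_D|$.
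\end{proof}

\begin{lem}\label{lem: intertwiner}
Let $W$ be a bounded $\Gamma$-equivariant operator between two representations of $\cO$. If $f_1Wf_2=0$ for all separated pairs, then $W$ intertwines the actions of $\cO^{**}$.
\end{lem}

\begin{proof}
We get $1_{X_1}W1_{X_2}=0$ for disjoint closed sets $X_1,X_2\subseteq\partial\Gamma$, and then for disjoint Borel sets by regularity. So $W$ intertwines $C(\partial\Gamma)$, hence $\cO$, hence $\cO^{**}$.
\end{proof}

\subsection{Boundary states}

Let $p\in C_r^*(\Gamma)^{**}\subseteq\cO^{**}$ be the support of $\tau$. We identify $M$ with $pC_r^*(\Gamma)^{**}$, which is a unital subalgebra of the injective algebra
\[
\cN=p\cO^{**}p .
\]
Under this identification $g\in M$ is $gp$, so the two meanings of $g$ agree on the range of $p$. States and representations of a $\mathrm{C}^*$-algebra are extended normally to its bidual, and $s(\psi)$ denotes the support of $\psi$.

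A \emph{boundary state} is a state $\psi$ on $\cO$ that restricts to $\tau$ on $C_r^*(\Gamma)$. Equivalently, it is a normal state on $\cN$ extending $\tau$. Its \emph{centralizer} is the subalgebra
\[
\{x\in M:\psi(xT)=\psi(Tx)\text{ for all }T\in\cO^{**}\},
\]
which commutes with $s(\psi)$. We say that $\psi$ is \emph{$Q$-central} if its centralizer contains $Q$. We use the same terms for the larger algebra $\widehat\cO=(\ell^\infty\Gamma/c_0\Gamma)\rtimes_r\Gamma\supseteq\cO$.

\begin{lem}\label{lem: amenable}
A subalgebra $Q\subseteq M$ is amenable if and only if there is a $Q$-central boundary state. Every such state extends to a $Q$-central state on $\widehat\cO$.
\end{lem}

\begin{proof}
If $\psi$ is $Q$-central, the formula $\tau(xE(T))=\psi(xT)$, $x\in Q$, defines a conditional expectation $E:\cN\to Q$. So $Q$ is amenable.

Conversely, let $Q$ be amenable. Consider the nonempty compact convex set of states $\chi$ on $\widehat\cO$ that extend $\tau$ or, for the last claim, that extend a given $Q$-central boundary state. It is invariant under conjugation by the unitaries of $Q$. On this set $|\chi(x^*Ty)|\leq\norm{T}\norm{x}_2\norm{y}_2$ for $x,y\in M$ and $T\in\widehat\cO$. Approximating $x$ and $y$ from $\C\Gamma$, we see that $\chi\mapsto\chi(x^*Ty)$ is weak-$*$ continuous. By \cite{Connes}, $Q$ is generated by an increasing sequence of finite-dimensional subalgebras. Average a state over their unitary groups and take a cluster point. It is central for each of these subalgebras, and so for $Q$.
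\end{proof}

\subsection{States at infinity}

Fix a free ultrafilter $\cU$ on $\N$, and let $H_\infty=H^{\cU}\ominus H$. For a bounded sequence $(x_n)$ in $H$, let $[x_n]$ be the projection of its class to $H_\infty$. Then
\begin{equation}\label{eq: tail}
\norm{[x_n]}=\lim_{r\to\infty}\lim_{n\to\cU}\norm{(1-P_r)x_n}.
\end{equation}
Compact operators on $H$ vanish on $H_\infty$. So by (H3), $\cO$ acts on $H_\infty$ and commutes with $J\cO J$. Therefore \emph{the actions of $\cO^{**}$ and $J\cO^{**}J$ on $H_\infty$ commute}.

For a weakly null sequence of unitaries $u_n\in M$, we write $\mathbf u=[u_n]$, $\mathbf u^*=J\mathbf u$, and $\omega_{\mathbf u}(T)=\ip{T\mathbf u,\mathbf u}$.

\begin{lem}\label{lem: limit}
The state $\omega_{\mathbf u}$ is a boundary state. For $x\in M\subseteq\cO^{**}$ we have $x\mathbf u=[xu_n]$ and $Jx^*J\mathbf u=[u_nx]$. For a unitary $w\in M$, the state of the sequence $(wu_nw^*)$ is $\omega_{\mathbf u}(w^*\cdot w)$.
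\end{lem}

\begin{proof}
The first claim holds because $\ip{xu_n,u_n}=\tau(x)$. The maps $x\mapsto x\mathbf u$ and $x\mapsto[xu_n]$ are then $\norm{\cdot}_2$-isometric and agree on $\C\Gamma$, so they agree on $M$. Applying this to $\mathbf u^*$ gives the formula for right multiplication. It follows that $[wu_nw^*]=w\,JwJ\mathbf u$, which gives the last claim.
\end{proof}

\section{The convergence property}\label{sec: convergence}

In the following theorem, $t$ tests where the words in $u_n$ begin, and $JtJ$ tests where the words in $u_n^*$ begin.

\begin{thm}\label{thm: convergence}
Let $\psi$ be a boundary state, let $(u_n)$ be a weakly null sequence of unitaries in its centralizer, and let $t\in\cO^{**}$ be a projection with $\psi(t)=0$. Then $t\,JtJ\,\mathbf u=0$.
\end{thm}

We fix $\psi$, $(u_n)$ and $t$ for this section. By Lemma \ref{lem: amenable}, we may extend $\psi$ to a state on $\widehat\cO$ that is centralized by every $u_n$. Let $K$ be its GNS space, with cyclic vector $\zeta$, so that $t\zeta=0$. We have a $\Gamma$-equivariant isometry $V:H\to K$ and unitaries $R_n$ on $K$ commuting with $\widehat\cO$, given by
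\[
Vx=x\zeta\quad(x\in M),\qquad R_n(T\zeta)=Tu_n\zeta\quad(T\in\widehat\cO^{**}).
\]
The plan is as follows.
\begin{itemize}
\item We measure the failure of $V$ to intertwine $C(\bG)$ by certain matrix coefficients, and show that at infinity they depend $\cO$-linearly on $\zeta$.
\item We prove a continuity property for this dependence, which lets us pass from $\cO$ to the projection $t$.
\item We conclude that the limit of $R_n^*V$ is an intertwiner on the range of $JtJ$.
\end{itemize}

\subsection{Truncated matrix coefficients}

For a separated pair and $\xi,\eta\in K$, define a function on $\Gamma$ by
\[
c_{\xi,\eta}(g)=f_2(g^{-1})\ip{f_1g^{-1}\xi,\eta}.
\]
When $\xi=\zeta$ it is square summable, since
\begin{equation}\label{eq: c zeta}
c_{\zeta,\eta}=Jf_2V^*f_1\eta,\qquad\text{so that}\qquad\norm{c_{\zeta,\eta}}_2\leq\norm{\eta}.
\end{equation}
Let $\cO_0$ be the algebraic crossed product of $\cF$ by $\Gamma$. It acts on all functions on $\Gamma$, and it maps onto a dense $*$-subalgebra of $\cO$. For $T\in\cO_0$, we write $\norm{T}$ for the norm of its image in $\cO$.

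\begin{lem}\label{lem: equivariance}
For $T\in\cO_0$, the map $\eta\mapsto c_{T\zeta,\eta}$ is bounded from $K$ to $H$. For every bounded sequence $(\eta_n)$ in $K$, we have $[c_{T\zeta,\eta_n}]=T[c_{\zeta,\eta_n}]$.
\end{lem}

\begin{proof}
By \eqref{eq: tail} and \eqref{eq: c zeta}, it suffices to find $C_T$ such that, for all $\xi,\eta$ and $r$,
\begin{equation}\label{eq: commutator}
\sum_{|g|=r}\bigl|(c_{T\xi,\eta}-Tc_{\xi,\eta})(g)\bigr|^2\leq C_Te^{-2\alpha r}\norm{\xi}^2\norm{\eta}^2 .
\end{equation}
Each element of $\cO_0$ changes word length by a bounded amount, so the $T$ with this property form an algebra.

For $T=h\in\Gamma$, the difference at $g$ is
\[
\bigl(f_2(g^{-1})-f_2(g^{-1}h)\bigr)\ip{f_1g^{-1}h\xi,\eta}.
\]
The first factor is $O(e^{-\alpha|g|})$, and it vanishes unless $g^{-1}\in F_2$ or $g^{-1}h\in F_2$. In both cases Lemma \ref{lem: sphere} applies, in the second case to $2|h|+1$ spheres.

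For $T=f\in\cF$, the difference at $g$ is
\[
f_2(g^{-1})\ip{f_1g^{-1}(f-f(g))\xi,\eta}.
\]
Let $g^{-1}\in F_2$ and $y\in gF_1\cap\Gamma$. By (H2), a geodesic from $1$ to $y$ passes within $D$ of $g$. So $(g|y)\geq|g|-D$, and $|f(y)-f(g)|=O(e^{-\alpha|g|})$. Hence $\norm{f_1g^{-1}(f-f(g))\xi}\leq O(e^{-\alpha|g|})\norm{f_1g^{-1}\xi}$, and Lemma \ref{lem: sphere} again gives \eqref{eq: commutator}.
\end{proof}

\subsection{Transience}

The map $T\zeta\mapsto[c_{T\zeta,\eta_n}]$ need not be bounded for the norm of $K$. The next lemma provides a substitute for boundedness.

\begin{lem}[{Cf. \cite{FR}}]\label{lem: transience}
Let $(Z_\sigma)_{\sigma\in\Sigma}$ be operators on a Hilbert space $L$ with $\sum_\sigma Z_\sigma^*Z_\sigma=1$. For a word $w=\sigma_1\cdots\sigma_r$, put $Z_w=Z_{\sigma_r}\cdots Z_{\sigma_1}$. Let $\eta\in L$, and suppose that $\sum_w|\ip{Z_w\xi,\eta}|^2<\infty$ for a dense set of $\xi$. Then there are $\eta_\eps\in L$, with $\eta_\eps\to\eta$ as $\eps\to0$, such that
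\[
\sum_w|\ip{Z_w\xi,\eta_\eps}|^2\leq\eps^{-1}\norm{\xi}^2\qquad\text{for all }\xi\in L.
\]
\end{lem}

\begin{proof}
Let $\Lambda(x)=\sum_\sigma Z_\sigma^*xZ_\sigma$, and write $\eta\eta^*$ for the operator $\ip{\cdot,\eta}\eta$. Put $h_n=\sum_{r<n}\Lambda^r(\eta\eta^*)$ and $b_n=(1+\eps h_n)^{-1}$. Then $b_n$ decreases strongly to an operator $b$ with $0\leq b\leq1$. Since $\Lambda$ is unital and completely positive, and the inverse is operator convex,
\[
\Lambda(b_n)\geq(1+\eps\Lambda(h_n))^{-1}=(1+\eps h_{n+1}-\eps\eta\eta^*)^{-1}\geq b_{n+1}+\eps\,b_{n+1}\eta\eta^*b_{n+1}.
\]
With $\eta_\eps=b\eta$, we obtain $\Lambda(b)-b\geq\eps\,\eta_\eps\eta_\eps^*$. Applying $\Lambda^r$ and summing gives $\eps\sum_r\Lambda^r(\eta_\eps\eta_\eps^*)\leq1$, which is the required bound. Finally, $\ip{(1-b)\xi,\xi}\leq\eps\sum_w|\ip{Z_w\xi,\eta}|^2$. So $b\to1$ strongly as $\eps\to0$.
\end{proof}

We will apply this to the partial isometries $S_g=g1_{Y(g)}$. On $H$, the operator $S_g$ sends $\delta_h$ to $\delta_{gh}$ if $\bar g\bar h$ is normal, and to $0$ otherwise. Hence $S_{\sigma_1}\cdots S_{\sigma_r}$ equals $S_g$ if $\sigma_1\cdots\sigma_r=\bar g$, and it equals $0$ if this word is not normal. Moreover, $S_gS_g^*=gS_g^*$ is the indicator function of the elements whose normal word begins with $\bar g$. These identities hold in the algebraic crossed product of $\ell^\infty\Gamma$, so they pass to $\widehat\cO$. There we also have $\sum_{|g|=r}S_gS_g^*=1$ for every $r$.

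\begin{prop}\label{prop: null}
For every separated pair and every $\eta\in K$, we have $t[c_{\zeta,R_n\eta}]=0$.
\end{prop}

\begin{proof}
Put $d_{\xi,\eta}(g)=\ip{S_g^*\xi,\eta}$. We compare $d$ with $c$ in both directions.

\emph{Step 1.} Let $Y$ be one of the sets in (H4), and let $m$ be their number. If $Y(g)=Y$ and $h\in Y$, then $(g^{-1}|h)=0$. By (H2), the sets $Y$ and $\{g^{-1}:Y(g)=Y,\ g\neq1\}$ have disjoint closures in $\bG$. Choose a separated pair that equals $1$ on these sets respectively, and let $c^Y$ denote its coefficients. Then
\[
d_{\xi,\eta}(g)=c^Y_{\xi,1_Y\eta}(g)\qquad\text{if }Y(g)=Y,\ g\neq1 .
\]
By Lemma \ref{lem: equivariance}, $\eta\mapsto d_{T\zeta,\eta}$ is bounded from $K$ to $H$ for each $T\in\cO_0$. Using also \eqref{eq: tail} and \eqref{eq: c zeta}, we get
\begin{equation}\label{eq: d tail}
\norm{[d_{T\zeta,\eta_n}]}\leq\sqrt m\,\norm{T}\sup_n\norm{\eta_n}.
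\end{equation}

\emph{Step 2.} Let $L$ be the closure of the space of $\xi\in K$ such that $d_{\xi,\eta}\in H$ for all $\eta\in K$. It contains $\cO_0\zeta$ by Step 1. It is invariant under $R_n^*$, because $d_{R_n^*\xi,\eta}=d_{\xi,R_n\eta}$. It is invariant under $S_\sigma^*$, because $d_{S_\sigma^*\xi,\eta}(g)$ is either $d_{\xi,\eta}(\sigma g)$ or $0$.

Let $\eta\in K$ and $\delta>0$. Apply Lemma \ref{lem: transience} to $Z_\sigma=S_\sigma^*|_L$ and the projection of $\eta$ to $L$. The component of $\eta$ orthogonal to $L$ does not affect $d_{\xi,\eta}$ for $\xi\in L$. So we can write $\eta=\eta'+\eta''$, where $\norm{\eta''}\leq\delta$ and $\norm{d_{\xi,\eta'}}_2\leq C_\delta\norm{\xi}$ for all $\xi\in L$. Since $d_{T\zeta,R_n\eta'}=d_{R_n^*T\zeta,\eta'}$, the estimate \eqref{eq: d tail} gives
\[
\norm{[d_{T\zeta,R_n\eta}]}\leq C_\delta\norm{T\zeta}+\sqrt m\,\delta\norm{T}.
\]
Hence, for every $\eta\in K$ and every sequence $T_i\in\cO_0$,
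\begin{equation}\label{eq: d continuity}
\norm{T_i}\leq1\ \text{ and }\ T_i\zeta\to0\qquad\Longrightarrow\qquad\lim_{i\to\infty}\norm{[d_{T_i\zeta,R_n\eta}]}=0 .
\end{equation}

\emph{Step 3.} Return to the given separated pair. Let $g^{-1}\in F_2$, and let $y\in gF_1\cap\Gamma$ with $|y|\geq|g|$. The path $\bar y$ passes within $D$ of $g$, so its vertex of length $|g|$ is $gk$ for some $k\in\Gamma_{2D}$. Thus in $\widehat\cO$,
\[
f_1g^{-1}=\sum_kf_1g^{-1}S_{gk}S_{gk}^*=\sum_kf_1kS_{gk}^*,
\]
where the sums run over $k\in\Gamma_{2D}$ with $|gk|=|g|$. It follows that, for all $g\in\Gamma$,
\[
|c_{\xi,R_n\eta}(g)|\leq\sum_{k\in\Gamma_{2D}}|d_{\xi,R_nk^{-1}f_1\eta}(gk)| .
\]
By \eqref{eq: tail}, the implication \eqref{eq: d continuity} therefore holds with $c$ in place of $d$.

Put $x=[c_{\zeta,R_n\eta}]$. By Kaplansky's density theorem, there are $T_i\in\cO_0$ with $\norm{T_i}\leq1$, $T_i\zeta\to t\zeta=0$ and $T_ix\to tx$. By Lemma \ref{lem: equivariance}, $T_ix=[c_{T_i\zeta,R_n\eta}]$, and this tends to $0$.
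\end{proof}

\subsection{Proof of Theorem \ref{thm: convergence}}

Define a $\Gamma$-equivariant contraction $W:H_\infty\to K$ by
\[
\ip{Wx,\eta}=\lim_{n\to\cU}\ip{Vx_n,R_n\eta},
\]
where $(x_n)$ represents $x\in H_\infty\subseteq H^{\cU}$. Since $R_n\zeta=Vu_n$, we have $W^*\zeta=\mathbf u$. For a separated pair, \eqref{eq: c zeta} gives
\[
\ip{f_1Wf_2x,\eta}=\lim_{n\to\cU}\ip{x_n,f_2V^*f_1R_n\eta}=\ip{x,J[c_{\zeta,R_n\eta}]}.
\]
By Proposition \ref{prop: null}, this vanishes when $x$ is in the range of $JtJ$. That range is $\cO$-invariant, so by Lemma \ref{lem: intertwiner} the restriction of $W$ to it intertwines $\cO^{**}$. Now take $x=t\,JtJ\,\mathbf u$. Then
\[
\norm{x}^2=\ip{x,\mathbf u}=\ip{Wx,\zeta}=\ip{tWx,\zeta}=0 .
\]
This proves the theorem. \qed

\section{The limit state}\label{sec: limit state}

In this section we work inside $\cN$, and write $1$ for its unit $p$.

\subsection{Maximal abelian subalgebras have at most two ends}

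\begin{prop}\label{prop: two ends}
Let $A\subseteq M$ be maximal abelian, let $(u_n)$ be a weakly null sequence of unitaries in $A$, and put $\varphi=\frac12(\omega_{\mathbf u}+\omega_{\mathbf u^*})$. Then $\psi\leq2\varphi$ for every $A$-central boundary state $\psi$. Moreover, $\varphi$ depends neither on $(u_n)$ nor on $\cU$.
\end{prop}

\begin{proof}
The state $\varphi$ is $A$-central by Lemma \ref{lem: limit}. Put $\theta=\frac12(\varphi+\psi)$ and $z=s(\theta)$, so that $z$ commutes with $A$. By the Markov--Kakutani theorem, the closed convex hull of the $A$-conjugates of any $T\in z\cN z$ contains an element that commutes with $A$. Every $A$-central normal functional is constant on this hull. So it suffices to compare $\psi$ and $\varphi$ on projections $e\in\cN$ that commute with $A$ and satisfy $e\leq z$.

For such $e$, let $q(e)$ be the smallest projection of $A$ with $q(e)e=e$. Define $\mu(e)\in A$ by $\tau(a\mu(e))=\varphi(ae)$ for $a\in A$. Clearly $0\leq\mu(e)\leq q(e)$. We claim that
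\begin{equation}\label{eq: half}
\mu(e)\geq\tfrac12q(e).
\end{equation}

The functional $\theta(e\cdot e)$ is $A$-central. As $A$ is maximal abelian, its restriction to $M$ is $\tau(h\,\cdot)$ for some $h\in L^1(A)_+$. Since $\theta$ is faithful on $z\cN z$, the support of $h$ is $q(e)$. Fix $\eps>0$, and put $q=1_{[\eps,\infty)}(h)$ and $b=h^{-1/2}q$. Then
\[
\chi(T)=\theta(ebTbe)+\theta\bigl((1-q)T(1-q)\bigr)
\]
is an $A$-central boundary state that vanishes on $q(1-e)$. Let $a\leq q$ be a projection in $A$, and put $t=a(1-e)$. Theorem \ref{thm: convergence}, applied to $\chi$, gives $t\,JtJ\,\mathbf u=0$. Using Lemma \ref{lem: limit} and $a=ae+t$, we get
\[
[au_n]=a\,JaJ\,\mathbf u=ae\,JaJ\,\mathbf u+t\,JaeJ\,\mathbf u .
\]
The last two vectors are orthogonal. Hence
\[
\tau(a)\leq\norm{ae\,\mathbf u}^2+\norm{ae\,\mathbf u^*}^2=2\varphi(ae).
\]
So $\mu(e)\geq\frac12q$, and letting $\eps\to0$ proves \eqref{eq: half}.

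It follows that $\psi(e)\leq\tau(q(e))\leq2\varphi(e)$, which is the first assertion. Next, $\mu(e)+\mu(z-e)=1$, and the bounds $\frac12q(\cdot)\leq\mu(\cdot)\leq q(\cdot)$ hold for both $e$ and $z-e$. This forces
\[
\mu(e)=\tfrac12\bigl(q(e)+1-q(z-e)\bigr).
\]
Finally, let $\psi$ be the state built like $\varphi$ from another sequence and another ultrafilter. The same argument applies with $\varphi$ and $\psi$ exchanged, and with the same $z$. The right side of the last formula does not change, so $\psi=\varphi$.
\end{proof}

\subsection{Proofs of Theorem \ref{thm: A} and Corollary \ref{cor: B}}\label{subsec: proof A}

\begin{proof}[Proof of Theorem \ref{thm: A}]
Since $A$ is diffuse, it contains a weakly null sequence of unitaries. Apply Proposition \ref{prop: two ends} to a maximal abelian subalgebra containing $A$. It shows that $\varphi_A:=\frac12(\omega_{\mathbf u}+\omega_{\mathbf u^*})$ is the same for all such sequences and all ultrafilters. This gives the stated convergence. The centralizer $\cE(A)$ is amenable by Lemma \ref{lem: amenable}.

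By Lemma \ref{lem: limit}, $\varphi_{wAw^*}=\varphi_A(w^*\cdot w)$ for every unitary $w\in M$. So $\cE(A)$ contains the normalizer of $A$, and in particular it contains $A'\cap M$. If $A_1$ and $A_2$ commute, then a sequence in either of them is a sequence in the abelian algebra $A_1\vee A_2$. Thus $\varphi_{A_1}=\varphi_{A_1\vee A_2}=\varphi_{A_2}$, and the claim for linked algebras follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor: B}]
In case (1), let $A_i$ be the center of $Q_i$. A diffuse abelian subalgebra of $Q_i\cap Q_{i+1}$ commutes with both $A_i$ and $A_{i+1}$. In case (2), let $A_i$ be any diffuse abelian subalgebra of $Q_i$. In both cases the $A_i$ are all linked, and each $Q_i$ commutes with one of them. So each $Q_i$ lies in the amenable algebra $\cE(A_1)$.
\end{proof}

\subsection{Supports of central states}

For subalgebras that are not maximal abelian, we will need the following weaker form of the bound in Proposition \ref{prop: two ends}.

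\begin{prop}\label{prop: support}
If $A\subseteq M$ is diffuse and abelian, then $s(\psi)\leq s(\varphi_A)$ for every $A$-central boundary state $\psi$.
\end{prop}

\begin{proof}
Put $z=s(\varphi_A)$ and $e=1-z$. These projections commute with $A'\cap M\subseteq\cE(A)$. Suppose that $\psi(e)>0$. The restriction of $\psi(e\cdot e)$ to $M$ is $\tau(h\,\cdot)$ for some nonzero $h\in L^1(A'\cap M)_+$. Choose $\eps>0$ with $q=1_{[\eps,\infty)}(h)\neq0$, and put $b=h^{-1/2}q$. Then
\[
T\mapsto\psi(ebTbe)+\psi\bigl((1-q)T(1-q)\bigr)
\]
is an $A$-central boundary state that vanishes on $t=qz$. Let $(u_n)$ be a weakly null sequence of unitaries in $A$. Since $\omega_{\mathbf u},\omega_{\mathbf u^*}\leq2\varphi_A$, we have $z\mathbf u=\mathbf u=JzJ\mathbf u$. Hence $t\,JtJ\,\mathbf u=[qu_n]\neq0$, contradicting Theorem \ref{thm: convergence}.
\end{proof}

\section{Proof of amenable absorption}\label{sec: absorption}

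Fix an undistorted unitary $u$, and write $\varphi=\varphi_{W^*(u)}$ and $\cE=\cE(W^*(u))$. By the Riemann--Lebesgue lemma, $u^j\to0$ weakly as $|j|\to\infty$. Theorem \ref{thm: C} reduces to the following statement about factors.

\begin{prop}\label{prop: factor}
Let $z\in M$ be a projection, and let $Q\subseteq zMz$ be a $\mathrm{II}_1$ factor with unit $z$. Let $\psi$ be a $Q$-central normal positive functional on $\cN$ with $\psi|_M=\tau(z\,\cdot)$ and $s(\psi)\leq s(\varphi)$. Then $Q\subseteq\cE$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm: C} from Proposition \ref{prop: factor}]
By Theorem \ref{thm: A}, $\varphi_A=\varphi$ and $\cE(A)=\cE$. Let $Q\supseteq A$ be amenable, and let $\psi$ be a $Q$-central boundary state. Then $s(\psi)\leq s(\varphi)$ by Proposition \ref{prop: support}.

If $z$ is a minimal projection of the center $\mathcal Z(Q)$, then $Qz$ is a $\mathrm{II}_1$ factor, because it contains the diffuse algebra $Az$. Proposition \ref{prop: factor}, applied to $\psi(z\cdot z)\leq\psi$, gives $Qz\subseteq\cE$.

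Let $z_0$ be the sum of all these minimal projections. The algebra $A_1=Az_0\oplus\mathcal Z(Q)(1-z_0)$ is diffuse and abelian, and it commutes with both $A$ and $Q(1-z_0)$. So $Q(1-z_0)\subseteq\cE(A_1)=\cE(A)$.
\end{proof}

\subsection{The standard form}

Let $\cH$ be the standard form of $\cO^{**}$ \cite{Haagerup}, viewed as a bimodule, and let $\cO'$ be the commutant of the left action. Each normal positive functional $\chi$ is given by a unique vector $\chi^{1/2}$ in the positive cone, and this vector commutes with the centralizer of $\chi$. We use the following standard properties of a positive vector $\xi$ and its support $s(\xi)$.
\begin{itemize}
\item[(S1)] $\overline{\cO\xi}=\cH s(\xi)$ and $\overline{\cO'\xi}=s(\xi)\cH$.
\item[(S2)] Orthogonal positive vectors have orthogonal supports.
\item[(S3)] For a projection $t$, the vector $t\xi t$ is positive, and it vanishes only if $t\xi=0$.
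\end{itemize}

Let $\cB$ be the closed convex set of $\xi\in p\cH$ with $\norm{x\xi}\leq\norm{x}_2$ for all $x\in M$. Each $\xi\in\cB$ defines a $\Gamma$-equivariant contraction $V_\xi:H\to\cH$ by $V_\xi x=x\xi$. We call a subset of $H$ \emph{almost bounded} if, for each $\eps>0$, it lies within distance $\eps$ of a subset of $M$ that is bounded in operator norm.

\begin{lem}\label{lem: almost bounded}
\begin{enumerate}
\item Let $f\in C(\bG)$ and $x\in M$. Let $(v_j)$ be a weakly null sequence of unitaries in $M$, and let $(\nu_j)$ be almost bounded. Then $\ip{f(v_jx)-(fv_j)x,\nu_j}\to0$.
\item For $\eta\in\cH$, the affine map $\xi\mapsto V_\xi^*\eta$ is uniformly continuous on $\cB$, and its image is almost bounded.
\end{enumerate}
\end{lem}

\begin{proof}
(1) We may assume that the $\nu_j$ are contractions in $M$. The expression is then at most $2\norm{f}\norm{x}_2$ in absolute value, so we may assume that $x\in\C\Gamma$. Now apply (H3).

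(2) The vector $V_\xi^*\eta$ depends contractively on $p\eta$, and the multiples of elements of $\cB$ are dense in the normal left $M$-module $p\cH$. So we may assume that $\eta\in\cB$. Then $V_\xi^*\eta=JV_\eta^*\xi$ is Lipschitz in $\xi$. Moreover, $V_\xi^*\eta=V_\xi^*V_\eta\delta_1$ is a contraction in $M$, because $V_\xi^*V_\eta$ is a contraction commuting with left translations.
\end{proof}

For the rest of this section, we assume the hypotheses of Proposition \ref{prop: factor}. Put
\[
\zeta=\varphi^{1/2},\qquad\xi=\psi^{1/2},\qquad\xi_j=u^j\xi u^{-j},\qquad\bar\xi=\lim_{l\to\infty}\frac1l\sum_{i=0}^{l-1}\xi_i .
\]
The limit exists in norm by the mean ergodic theorem. All of these vectors are positive and lie in $\cB$. We write $\Av_n$ for the average over $|j|\leq n$.

\subsection{Counting along a ray}

\begin{lem}\label{lem: Bessel}
Let $A\subseteq M$ be abelian. Let $\mathcal W$ be an orthogonal basis of unitaries for a unital copy of $\mathbb M_m$ in $Q$, so that $|\mathcal W|=m^2$. Then $\sum_{w\in\mathcal W}\norm{E_A(yw^*)}_2^2\leq m\norm{y}_2^2$ for all $y\in M$.
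\end{lem}

\begin{proof}
In terms of matrix units $e_{ik}$, the left side equals $m\sum_{i,k}\norm{E_A(ye_{ik})}_2^2$. Since $A$ is abelian, the Cauchy--Schwarz inequality gives $|E_A(ye_{ik})|^2\leq E_A(ye_{ii}y^*)E_A(e_{kk})$. The sum of the right sides is at most $E_A(yy^*)$.
\end{proof}

Fix a separated pair, an element $g\in\Gamma$ and a unit vector $\eta_0\in\cH$. Put $\eta=f_1\eta_0$ and
\[
\nu_j=V_\xi^*(\eta u^j)=(V_{\xi_j}^*\eta)u^j,\qquad\beta_j=\ip{f_2(gu^j),\nu_j}.
\]
The two formulas for $\nu_j$ agree because $\ip{y\xi,\eta u^j}=\ip{yu^{-j}\xi_j,\eta}$ for $y\in M$. By Lemma \ref{lem: almost bounded}(2), the family $(\nu_j)$ is almost bounded. We compute the limit of $\Av_n\beta_j$ in two ways.

\begin{lem}\label{lem: counting}
We have $\Av_n|\beta_j|\to0$.
\end{lem}

\begin{proof}
Put $\Theta=f_1V_\xi f_2$. By Lemma \ref{lem: sphere}, its Hilbert--Schmidt norm on balls satisfies
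\begin{equation}\label{eq: linear}
\norm{\Theta P_r}_{\mathrm{HS}}^2\leq\kappa(r+1).
\end{equation}
Since $\xi$ commutes with $Q$, the operators $V_\xi$ and $V_\xi^*$ commute with right multiplication by $Q$, and $\nu_jz=\nu_j$. Let $w$ be a unitary of $Q$. As $|j|\to\infty$, Lemma \ref{lem: almost bounded}(1) gives
\begin{equation}\label{eq: transfer}
\beta_j=\ip{(f_2(gu^j))w,\nu_jw}=\ip{f_2(gu^jw),\nu_jw}+o(1)=\ip{\Theta(gu^jw),\eta_0u^jw}+o(1).
\end{equation}

Let $\eps>0$ and $A=W^*(u)$. Choose a spectral projection $a$ of $u$ such that $\norm{1-a}_2\leq\eps$ and the spectral density of $u$ is bounded on the corresponding set, say by $\rho$. Parseval's identity gives $\sum_{j\in\Z}|\tau(u^{-j}ax)|^2\leq\rho\norm{x}_2^2$ for $x\in A$. Let $m\in\N$ and take $\mathcal W$ as in Lemma \ref{lem: Bessel}. Then
\begin{equation}\label{eq: Bessel}
\sum_{j\in\Z}\sum_{w\in\mathcal W}|\ip{y,gu^jaw}|^2\leq\rho m\norm{y}_2^2,\qquad y\in H .
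\end{equation}

By \eqref{eq: undistorted}, there is $C\geq1$ such that $\norm{(1-P_{Cn})u^j}_2\leq\eps$ for all large $n$ and all $|j|\leq n$. Note that $\rho$ and $C$ do not depend on $m$. Approximate each $w\in\mathcal W$ within $\eps$ in $\norm{\cdot}_2$ by a contraction in $\C\Gamma$. This gives $\norm{(1-P_{2Cn})(gu^jw)}_2\leq2\eps$ for large $n$ and $|j|\leq n$. Therefore
\[
\norm{\Theta(gu^jw)}\leq\norm{\Theta P_{2Cn}(gu^jaw)}+3\eps .
\]
By \eqref{eq: linear} and \eqref{eq: Bessel}, the squares of the norms on the right have sum at most $\rho m\kappa(2Cn+1)$. There are $(2n+1)m^2$ pairs $(j,w)$ with $|j|\leq n$. Averaging \eqref{eq: transfer} over these pairs, we obtain
\[
\limsup_{n\to\infty}\Av_n|\beta_j|\leq(\rho\kappa C/m)^{1/2}+3\eps .
\]
Let $m\to\infty$ and then $\eps\to0$.
\end{proof}

\begin{lem}\label{lem: ergodic}
We have $\Av_n\beta_j\to\ip{V_\zeta^*f_2V_\zeta\delta_g,V_{\bar\xi}^*\eta}$.
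\end{lem}

\begin{proof}
Put $y_j=(f_2(gu^j))u^{-j}$, so that $\norm{y_j}_2\leq1$. For fixed $i$, Lemma \ref{lem: almost bounded}(1) with $x=u^i$ gives
\[
\beta_{j+i}=\ip{y_j,V_{\xi_{j+i}}^*\eta}+o(1)\qquad\text{as }|j|\to\infty .
\]
Put $\xi_{j,l}=\frac1l\sum_{i<l}\xi_{j+i}$. For fixed $l$, it follows that $\Av_n\beta_j=\Av_n\ip{y_j,V_{\xi_{j,l}}^*\eta}+o(1)$. The distance $\norm{\xi_{j,l}-\bar\xi}$ does not depend on $j$, and it tends to $0$ as $l\to\infty$. So by Lemma \ref{lem: almost bounded}(2),
\[
\Av_n\beta_j=\ip{\Av_ny_j,V_{\bar\xi}^*\eta}+o(1).
\]
Finally, $\ip{y_j,\delta_h}=\ip{h^{-1}f_2g\,u^j,u^j}$ for $h\in\Gamma$. Pairing $j$ with $-j$ and using Theorem \ref{thm: A}, we get
\[
\ip{\Av_ny_j,\delta_h}\to\varphi(h^{-1}f_2g)=\ip{V_\zeta^*f_2V_\zeta\delta_g,\delta_h}.
\]
So $\Av_ny_j$ converges weakly to $V_\zeta^*f_2V_\zeta\delta_g$.
\end{proof}

\subsection{Proof of Proposition \ref{prop: factor}}

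Put $X=V_{\bar\xi}V_\zeta^*$, so that $X\zeta=\bar\xi$. Lemmas \ref{lem: counting} and \ref{lem: ergodic} show that $f_1Xf_2V_\zeta=0$ for every separated pair. Multiplying on the right by $V_{\bar\xi}^*f_1$ gives $f_1Xf_2X^*f_1=0$, and hence $f_1Xf_2=0$. By Lemma \ref{lem: intertwiner}, $X\in\cO'$.

We next check that $s(\xi)\leq s(\bar\xi)$. Since $u$ commutes with $s(\varphi)$, we have $s(\bar\xi)\leq s(\varphi)$. The projection $t=s(\varphi)-s(\bar\xi)$ and the vector $\zeta$ both commute with $u$. So $\ip{t\xi_jt,\zeta}$ does not depend on $j$, and
\[
\ip{t\xi t,\zeta}=\ip{t\bar\xi t,\zeta}=0 .
\]
As $t\leq s(\zeta)$, property (S2) gives $t\xi t=0$. Then $t\xi=0$ by (S3). Since $s(\xi)\leq s(\varphi)$, this proves $s(\xi)\leq s(\bar\xi)$.

By (S1), $\xi$ lies both in $\overline{\cO'\bar\xi}$ and in $\overline{\cO\bar\xi}\subseteq\overline{X\cH}$. Let $U\in\cO'$ be the polar part of $X$. Then $U^*\xi$ also implements $\psi$, and it is a limit of vectors $Y_k\zeta$ with $Y_k\in U^*\cO'X$. The ranges of $Y_k$ and $Y_k^*$ lie in $\overline{X^*\cH}\subseteq V_\zeta H$. The operator $V_\zeta^*Y_kV_\zeta$ commutes with left translations, so it is right multiplication by some $x_k\in M$. Therefore $Y_k\zeta=x_k\zeta$ and $Y_k^*\zeta=x_k^*\zeta$. For $T\in\cO^{**}$, we get
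\[
\varphi(Tx_k)=\ip{TY_k\zeta,\zeta}=\ip{T\zeta,Y_k^*\zeta}=\varphi(x_kT).
\]
So $x_k\in\cE$, and $\psi$ is the norm limit of the functionals $\varphi(x_k^*\cdot x_k)=\varphi(\,\cdot\,x_kx_k^*)$.

Restricting to $M$ shows that $x_kx_k^*\to z$ in $L^1(M)$, so $z\in\cE$. Since $|\varphi(Ty)|\leq\norm{T}\norm{y}_1$ for $y\in\cE$, we conclude that $\psi=\varphi(\,\cdot\,z)$. For $x\in Q$ it follows that
\[
\varphi(Tx)=\psi(Tx)=\psi(xT)=\varphi(xTz)=\varphi(xT).
\]
Thus $Q\subseteq\cE$. \qed

\section{Applications and examples}

\subsection{Undistorted unitaries}\label{subsec: examples}

\begin{ex}[Elements of the group algebra]
Let $\ell_r$ be multiplication by $\min(|g|,r)$ on $H$. For $x\in M$, put $\operatorname{Lip}(x)=\sup_r\norm{\ell_rx-x\ell_r}$. This is finite on $\C\Gamma$ and subadditive on products of unitaries, and $\operatorname{Lip}(e^{ih})\leq\operatorname{Lip}(h)$ for self-adjoint $h$. Since $\ell_r\delta_1=0$, a unitary $u$ satisfies $\norm{\ell_ru^j\delta_1}\leq|j|\operatorname{Lip}(u)$. By Chebyshev's inequality, \eqref{eq: undistorted} holds whenever $\operatorname{Lip}(u)<\infty$.

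Consequently, let $h\in\C\Gamma$ be self-adjoint with absolutely continuous spectral measure. Then $e^{ih}$ is undistorted, so every diffuse abelian subalgebra that commutes with $h$ has a unique maximal amenable extension.

For another family, let $\pi:\Gamma\to\Z$ be a homomorphism, let $\pi(g)\neq0$, and let $h\in\C[\ker\pi]$ be any self-adjoint element. The $j$th power of $ge^{ih}$ is supported on $\pi^{-1}(j\pi(g))$. So $ge^{ih}$ is a Haar unitary, and it is undistorted.
\end{ex}

\begin{ex}[Elementary subgroups]\label{ex: subgroup}
Let $g\in\Gamma$ have infinite order. Let $F\subseteq\partial\Gamma$ be its pair of fixed points, $\nu$ the uniform measure on $F$, and $\Gamma_F$ the stabilizer of $F$. The state $\varphi=\varphi_{W^*(g)}$ is given by $\varphi(fh)=\delta_{h,1}\int f\,d\nu$, so $\Gamma_F$ centralizes it. Conversely, if $x=\sum_hx_hh$ centralizes it, then
\[
\norm{x}_2^2=\varphi(1_Fxx^*)=\varphi(x^*1_Fx)=\sum_h|x_h|^2\nu(h^{-1}F),
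\]
so $x\in L\Gamma_F$. Thus $\cE(W^*(g))=L\Gamma_F$. The group $\Gamma_F$ is virtually cyclic, so $L\Gamma_F$ has diffuse center, and all its diffuse abelian subalgebras are linked. By Theorem \ref{thm: C}, $L\Gamma_F$ contains every amenable subalgebra that it meets diffusely. This recovers the theorem of \cite{ACFI} for hyperbolic groups.
\end{ex}

\subsection{Operator-valued semicircular systems}\label{subsec: semicircular}

We use the definitions of \cite[\S1.1]{JLNP}. An operator-valued circular element is one whose real and imaginary parts form an operator-valued semicircular pair.

\begin{proof}[Proof of Theorem \ref{thm: D}]
Consider the right-angled Coxeter group on generators $a_i,b_j$ ($i,j\in\Z$), where the $a_i$ commute with each other, the $b_j$ commute with each other, and $a_i$ commutes with $b_j$ exactly when $i\geq j$. Let $G$ be its semidirect product with $\Z=\ip{t}$, where conjugation by $t$ raises all indices by $1$. The group $G$ is not amenable, because it contains $\ip{a_{-1},a_{-2}}*\ip{b_0}$. Define abelian subgroups
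\[
G_0=\ip{a_i,b_j:i\geq0,\ j\leq0},\qquad G_1=\ip{a_i,b_j:i\geq0,\ j\leq-1}.
\]
Both $G_1$ and $tG_1t^{-1}$ lie in $G_0$. Put $B=LG_0$ and $\widetilde G=G*_{G_1}(G_1\times\mathbb F_2)$.

By \cite{Voiculescu}, there is a circular element $c_0\in L\mathbb F_2$ whose polar part is a free generator $v$. It commutes with $LG_1$, is independent of it, and is free from $LG$ over $LG_1$. So it is $LG$-valued circular with covariance $E_{LG_1}$ \cite[\S3]{Shlyakhtenko}. Hence $c=tc_0$ is also $LG$-valued circular. For $x\in LG$,
\[
E_{LG}(cxc^*)=tE_{LG_1}(x)t^{-1},\qquad E_{LG}(c^*xc)=E_{LG_1}(t^{-1}xt),\qquad E_{LG}(cxc)=0 .
\]
These maps take values in $B$. By the moment formula \cite[Lemma 2.3]{JLNP}, $c$ is $B$-valued circular. Let $N=W^*(B,c)$. It contains the polar part $u=tv$ of $c$.

Since $v$ commutes with $G_1$, we have $u^ia_0u^{-i}=a_i$ and $u^{-i}b_0u^i=b_{-i}$ for $i\geq0$. So all conjugates of $a_0$ by powers of $u$ commute with each other, and the same holds for $b_0$. The groups $\ip{a_0,u}$ and $\ip{b_0,u}$ are therefore metabelian, and their von Neumann algebras $Q_1,Q_2\subseteq N$ are amenable. The retraction $\widetilde G\to G$ that kills $\mathbb F_2$ maps $\ip{a_0,b_0,u}$ onto $G$. Hence $Q_1\vee Q_2$ is not amenable.

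Finally, the composite homomorphism $\widetilde G\to G\to\Z$ sends $u$ to $1$ and kills $G_0$. So $u$ is a Haar unitary, and for $g,h\in\widetilde G$ we have $gu^nh\notin G_0$ once $n$ is large. By Kaplansky's density theorem, $\norm{E_B(xu^ny)}_2\to0$ for all $x,y\in L\widetilde G\supseteq N$.
\end{proof}

\end{document}
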